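\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\hh}{\mathsf h}
\newcommand{\mm}{\mathsf m}
\newcommand{\nn}{\mathsf n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ord}{\operatorname{ord}}

\title[Ritt's Theorem for Entire Exponents]{Ritt's Theorem for Exponentials of Arbitrary Entire Functions}
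\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A meromorphic function that is algebraic over the quotients of finite sums $\sum e^{g_\nu}$, with arbitrary entire $g_\nu$, is itself such a quotient. This settles Problem~2.27 in Hayman's collection of 1967. More generally, fix any growth bound, and consider the algebroid functions whose distinct zeros, poles and branch points obey it. Their finite sums form a ring which is integrally closed among all algebroid functions whose branch points obey the bound. The proof differentiates a solution formally with respect to the exponentials. A ramification argument shows that the resulting derivatives have few poles, and Cauchy's estimates bound their characteristics independently of the order of differentiation. A dimension count then forces them to span a finite-dimensional space. No second main theorem is used.
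\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An algebraic function of exponentials is seldom single-valued. For linear exponents this is made precise by a theorem of Ritt \cite{RittA,RittB}.

\begin{theorem}[Ritt]\label{thm:ritt}
Let $\varphi_1,\ldots,\varphi_n$ be finite sums $\sum c_\nu e^{\alpha_\nu z}$ with $c_\nu,\alpha_\nu\in\CC$. Every entire solution $f$ of
\begin{equation}\label{eq:main}
f^n+\varphi_1f^{n-1}+\cdots+\varphi_n=0
\end{equation}
is a sum of the same kind.
\end{theorem}

Let $\EE$ be the ring of finite sums $\sum e^{g_\nu}$ with arbitrary entire exponents, and let $\KK$ be its field of fractions. Problem~2.27 of \cite{Hayman} asks whether \eqref{eq:main}, with entire coefficients $\varphi_i\in\KK$, can have an entire solution outside $\KK$. The problem notes that $\sin\pi z^2/\sin\pi z$ is an entire function in $\KK\setminus\EE$. The anniversary edition \cite[Update~2.27]{HaymanLingham} reports no progress, and the survey \cite[\S~3]{HITW} lists the question as open. The answer is that no such solution exists.

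\begin{theorem}[Ritt's theorem for entire exponents]\label{thm:hayman}
Let $g_1,\ldots,g_t$ be entire, and let $\varphi_1,\ldots,\varphi_n\in\CC(e^{g_1},\ldots,e^{g_t})$. If $f$ is meromorphic on $\CC$ and satisfies \eqref{eq:main}, then
\[
f\in\CC(e^{g_1/q},\ldots,e^{g_t/q})
\]
for an integer $1\le q\le n$. If the $\varphi_i$ are Laurent polynomials in the $e^{g_j}$, then $f$ is a Laurent polynomial in the $e^{g_j/q}$. In particular, $\KK$ is algebraically closed, and $\EE$ is integrally closed, in the field $\MM$ of meromorphic functions on $\CC$.
\end{theorem}

Exponentials are the functions without zeros, poles or branch points. The general result allows all three, in any prescribed quantity. For a locally finite set $Z\subset\CC$ and $r\ge1$ put
\[
N(r,Z)=\sum_{z\in Z}w_r(z),\qquad w_r(z)=\log^+\frac{r}{\max\{1,|z|\}}.
\]
Fix a nondecreasing function $\lambda:[1,\infty)\to[1,\infty)$. Write $A\preceq\lambda$ if, for some constant $C$, one has $A(r)\le C\lambda(r)$ outside a set of finite measure. Call $Z$ \emph{sparse} if $N(r,Z)\preceq\lambda$. An \emph{algebroid function} is an element of a fixed algebraic closure of $\MM$. Let $\MM_\lambda$ be the field of algebroid functions with sparse branch set, and let
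\[
\FF_\lambda=\{a\in\MM_\lambda:T(r,a)\preceq\lambda\}.
\]
A \emph{$\lambda$-unit} is a nonzero element of $\MM_\lambda$ whose zeros and poles lie over a sparse set. Its growth, and the multiplicities of its zeros and poles, are unrestricted.

\begin{theorem}[Integral closure theorem]\label{thm:main}
Let $R$ be a $\CC$-subalgebra of $\FF_\lambda$ and let $\Gamma$ be a group of $\lambda$-units. Every $f\in\MM_\lambda$ which is integral over $R[\Gamma]$ is a finite sum
\[
f=\sum_ic_iv_i,
\]
where each $v_i$ has a positive power in $\Gamma$, and each $c_i$ lies in $\FF_\lambda$ and is integral over $R[\Gamma\cap\FF_\lambda]$. If $f$ and all elements of $R$ and $\Gamma$ belong to $\MM$, then the terms $c_iv_i$ can be chosen in $\MM$.
\end{theorem}

Theorem~\ref{thm:hayman} comes from $\lambda\equiv1$. Other choices of $\lambda$ give the following.

\begin{corollary}[Few zeros, polynomial coefficients, branch points]\label{cor:applications}
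\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\lambda$, the finite sums of meromorphic $\lambda$-units form a ring integrally closed in $\MM$. Its field of fractions is algebraically closed in $\MM$.
\item The finite sums $\sum p_\nu e^{g_\nu}$, with polynomials $p_\nu$ and entire $g_\nu$, form a ring integrally closed in $\MM$. The same holds if the $g_\nu$ are restricted to any $\QQ$-vector space of entire functions, for example to polynomials.
\item If an algebroid function is algebraic over $\KK$ and does not belong to $\KK$, then its branch set $Z$ satisfies
\[
\liminf_{r\to\infty}N(r,Z)/r>0.
\]
\end{enumerate}
\end{corollary}

The equation $f^n=e^z$ shows that the bound $q\le n$ is attained. The functions $\sqrt{1+e^{\varepsilon z}}$ show that the lower limit in (iii) can be any positive number.

The closest earlier results are the following. Green \cite{Green} studied entire square roots of sums of three exponentials, and his conjecture on them was proved by Noguchi--Winkelmann--Yamanoi \cite{NWY07}. For square roots of general Laurent polynomials along Zariski-dense curves in a torus, see Ren--Zhao \cite[Theorem~6.10]{RenZhao}, which rests on the truncated Second Main Theorem of \cite{NWY08}. Guo--Sun--Wang proved that entire $d$-th roots of exponential polynomials are exponential polynomials \cite{GSW21}, and treated monic equations under further hypotheses \cite[Theorem~1.5]{GSW22}.

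There is a second route to Theorem~\ref{thm:hayman}: one can combine the degeneracy theorem of \cite{NWY07} for finite covers of tori with Kawamata's structure theorem \cite{Kawamata}. This application does not seem to have been recorded. The degeneracy theorem concerns curves that avoid the boundary of the torus. It has been extended to sources with small ramification by Cadorel--Deng--Yamanoi \cite{CDY}, and to curves meeting the boundary with high multiplicity, under a general position hypothesis, by Ru--Wang \cite{RuWang}. Theorem~\ref{thm:main} allows zeros, poles, branch points and variable coefficients at once. It puts no condition on the discriminant, assumes no independence of the units, and does not require the coefficients to be small with respect to them. Its proof uses none of the results just listed. The input from value distribution theory is the First Main Theorem and the lemma on the logarithmic derivative.

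Here is the plan of the proof. Characteristics are compared along an ultrafilter of radii, as in the theory of globally valued fields \cite{BDHS}. This gives a real-valued height $\hh$ and a field $k$ of functions of height zero. The problem reduces to a function $f$ integral over $k[u_1^{\pm1},\ldots,u_d^{\pm1}]$, where the $u_j$ are algebraically independent over $k$. The field $k(u,f)$ carries the derivation $d/dz$ and also the formal Euler derivations
\[
\theta_j=u_j\frac{\partial}{\partial u_j}.
\]
Applying $\theta_j$ creates poles along the ramification divisors of $k(u,f)/k(u)$. Meeting such a divisor forces a multiple zero of an irreducible Laurent polynomial $P(u)$. Multiple zeros are rare, because $P$ and $P'$ are coprime. This use of ramification follows \cite{NWY07,CorvajaZannier,GSW22,RenZhao}. Here it leads to the uniform bound
\begin{equation}\label{eq:uniform}
\sup\{\hh(g):g\in k[\theta_1,\ldots,\theta_d]f\}<\infty.
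\end{equation}
If the module in \eqref{eq:uniform} had infinite dimension over $k$, it would contain nonzero functions vanishing to arbitrarily high order on a fixed set of positive density, up to negligible exceptions. This contradicts \eqref{eq:uniform}. So $f$ is a finite sum of eigenvectors of the $\theta_j$, and these are fractional monomials.

Section~\ref{sec:heights} introduces the heights, and Section~\ref{sec:laurent} studies the zeros of Laurent polynomials. The bound \eqref{eq:uniform} is proved in Section~\ref{sec:euler}, and finite dimensionality in Section~\ref{sec:finiteness}. Section~\ref{sec:proof} deduces the results stated above. Two algebraic lemmas are proved in Appendix~\ref{app:algebra}, and the quoted facts are stated in Appendix~\ref{app:external}.

\section{Algebroid functions and heights}
\label{sec:heights}

\subsection{Characteristic functions}

A finite extension of $\MM$ is the field $\MM(\Sigma)$ of meromorphic functions on a connected Riemann surface $\Sigma$ with a proper holomorphic map $\pi:\Sigma\to\CC$ of finite degree $\nu$; see \ref{E:covers}. The branch set of an algebroid function $a$ is the set of critical values of $\pi$ for the extension $\MM(a)$.

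For $\mu:\Sigma\to[0,\infty)$ with locally finite support put
\[
N(r,\mu)=\frac1\nu\sum_{p\in\Sigma}\mu(p)\,w_r(\pi(p)).
\]
For $a\in\MM(\Sigma)$ let $\ord^-_pa=\max\{0,-\ord_pa\}$ be its pole order at $p$, and set
\[
m(r,a)=\frac1\nu\int_0^{2\pi}\sum_{\pi(p)=re^{it}}\log^+|a(p)|\,\frac{dt}{2\pi},
\qquad
T(r,a)=m(r,a)+N(r,\ord^-a).
\]
These two functions do not depend on the choice of $\Sigma$. The characteristic is subadditive for sums and products up to $O(1)$. Jensen's formula for the norm of $a\ne0$ gives the First Main Theorem
\begin{equation}\label{eq:fmt}
T(r,1/a)=T(r,a)+O(1).
\end{equation}
The pointwise bound for the roots of a monic polynomial gives
\begin{equation}\label{eq:root}
T(r,a)\le\sum_{i=1}^nT(r,b_i)+O(1)
\quad\text{if}\quad a^n+b_1a^{n-1}+\cdots+b_n=0.
\end{equation}

\begin{lemma}[Closure properties]\label{lem:closure}
The set $\MM_\lambda$ is a field, and $\FF_\lambda$ is a subfield which is algebraically closed in $\MM_\lambda$. Both are stable under conjugation over $\MM$. The $\lambda$-units form a group which contains $\FF_\lambda^*$ and is closed under extraction of roots.
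\end{lemma}

\begin{proof}
The branch set of a compositum is the union of the branch sets, and a finite union of sparse sets is sparse. Conjugate functions have the same branch set and the same characteristic. A root of $u$ can branch only at the branch points of $u$ and under its zeros and poles. The remaining assertions follow from \eqref{eq:fmt} and \eqref{eq:root}.
\end{proof}

\subsection{Heights along an ultrafilter}

Let $\omega$ be an ultrafilter on $[1,\infty)$ containing the complement of every set of finite measure, and let $H:[1,\infty)\to[1,\infty)$. Define, with values in $[0,\infty]$,
\[
\hh(a)=\lim_\omega\frac{T(r,a)}{H(r)},\qquad
\mm(a)=\lim_\omega\frac{m(r,a)}{H(r)},\qquad
\nn(\mu)=\lim_\omega\frac{N(r,\mu)}{H(r)}.
\]
A locally finite subset of $\Sigma$ is identified with its indicator function. A function $\mu$, or a set, is \emph{negligible} if $\nn(\mu)=0$.

\begin{definition}[Scale]\label{def:scale}
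The pair $(\omega,H)$ is a \emph{scale} on $\Sigma$ if $\lim_\omega(\log r)/H(r)=0$ and the set of ramification points of $\pi$ is negligible. Its field of \emph{small functions} is
\[
k=\{a\in\MM(\Sigma):\hh(a)=0\}.
\]
\end{definition}

A surface and a scale are fixed until the end of Section~\ref{sec:finiteness}. One has $\hh(a)=\mm(a)+\nn(\ord^-a)$ and $\hh(1/a)=\hh(a)$. Thus $k$ is a field containing $\CC$, and by \eqref{eq:root} it is algebraically closed in $\MM(\Sigma)$. If $a\ne0$ vanishes to order at least $s$ at all points of a set $Z$ outside a negligible subset, then
\begin{equation}\label{eq:zeros}
s\,\nn(Z)\le\hh(a).
\end{equation}
A prime denotes the derivative with respect to $z=\pi(p)$.

\begin{lemma}[Logarithmic derivatives]\label{lem:log-derivative}
Let $a\ne0$ and $\hh(a)<\infty$. Then, for all $i\ge0$ and $p\in\Sigma$,
\[
\mm(a^{(i)}/a)=0,\qquad \ord_p^-(a^{(i)}/a)\le i\nu.
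\]
If the set of zeros and poles of $a$ is negligible, then $a'/a\in k$. In particular, $k$ is stable under differentiation.
\end{lemma}

\begin{proof}
In a suitable local coordinate $\zeta$ one has $z-\pi(p)=\zeta^\kappa$ with $\kappa\le\nu$. So differentiation lowers the order at $p$ by at most $\nu$. By \ref{E:ldl}, $\mm(a'/a)=0$. The poles of $a'/a$ lie among the ramification points and the set $Z$ of zeros and poles of $a$. Hence
\[
\hh(a'/a)\le\nu\,\nn(Z)\le2\nu\,\hh(a).
\]
This proves the last two assertions and shows that $\hh(a')<\infty$. Finally, $a^{(i)}/a$ is either zero or the product of the logarithmic derivatives of $a,\ldots,a^{(i-1)}$, all of which have finite height.
\end{proof}

\section{Laurent polynomials in independent units}
\label{sec:laurent}

\begin{definition}[Independent units]\label{def:independent}
Nonzero functions $u_1,\ldots,u_d\in\MM(\Sigma)$, with $d\ge1$, are \emph{independent units} if they have finite height, their sets of zeros and poles are negligible, and $u^m\notin k$ for every $m\in\ZZ^d\setminus\{0\}$.
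\end{definition}

These conditions are preserved by a monomial change of variables in $\mathrm{GL}_d(\ZZ)$. Fix independent units and put
\[
A=k[u_1^{\pm1},\ldots,u_d^{\pm1}].
\]
Every element of $A$ has finite height and a negligible set of poles. The first lemma is a form of Borel's argument \cite{Borel}.

\begin{lemma}[Recovering the terms]\label{lem:terms}
Let $P=\sum_{m\in S}t_m$, where $S\subset\ZZ^d$ is finite and nonempty and $t_m\in k^*u^m$. Then every $t_m$ is a $k$-linear combination of $P$ and its derivatives.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:log-derivative}, $t_m'=\gamma_mt_m$ with $\gamma_m\in k$. The $\gamma_m$ are distinct, since $\gamma_m=\gamma_l$ makes $t_m/t_l$ constant and so $u^{m-l}\in k$. Given $m\in S$, choose $l\in S\setminus\{m\}$ if there is one. Then
\[
P'-\gamma_lP=\sum_{j\in S\setminus\{l\}}(\gamma_j-\gamma_l)t_j
\]
is a sum of the same form with one term fewer. Induction on $|S|$ finishes the proof.
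\end{proof}

Such a sum $P$ is therefore never zero. So the $u_j$ are algebraically independent over $k$, and $A$ is a Laurent polynomial ring. In particular it is a unique factorization domain.

\begin{corollary}[Zeros of one Laurent polynomial]\label{cor:one}
Let $P\in A$ be nonzero.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each term $t$ of $P$ one has $\mm(t/P)=0$ and $\ord^-(t/P)\le C+\mu$, where $C$ is a constant and $\mu$ is negligible.
\item If $P$ has at least two terms, then $P$ does not divide $P'$ in $A$, and the zero set of $P$ is not negligible.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:terms} gives $t/P=\sum_ib_iP^{(i)}/P$ with $b_i\in k$. Part (i) follows from Lemma~\ref{lem:log-derivative}, with $\mu=\sum_i\ord^-b_i$.

In (ii) one has $P'/P\notin k$, since otherwise every term of $P$ would lie in $kP$. By Lemma~\ref{lem:log-derivative}, the zero set of $P$ is then not negligible. The Newton polytope of $P'$ is contained in that of $P$, and Newton polytopes add under multiplication. So $P'/P\in A$ would force $P'/P\in k$.
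\end{proof}

The next statement is a version of the codimension-two estimates in \cite{Yamanoi,NWY08,LevinWang}. Only distinct points need to be counted here, and for that an auxiliary polynomial suffices.

\begin{proposition}[Common zeros]\label{prop:gcd}
If $P,Q\in A$ are nonzero and coprime, then the set $Z$ of their common zeros is negligible.
\end{proposition}

\begin{proof}
Let $I=(P,Q)$. The ring $A/I$ is zero or has Krull dimension at most $d-2$. Let $A_n$ be the $k$-span of the monomials $u^m$ with $\max_j|m_j|\le n$. It has dimension $(2n+1)^d$ and is stable under differentiation. By the theory of Hilbert functions, there is $C\ge1$ such that the image of $A_n$ in $A/I$ has dimension at most $Cn^{d-2}$ for all $n\ge1$.

Put
\[
W_s=\{G\in A_n:G^{(i)}\in I\text{ for }0\le i<s\}.
\]
The Leibniz rule shows that $W_s$ is a $k$-subspace and that the map $G\mapsto G^{(s)}\bmod I$ is $k$-linear on $W_s$. Its kernel is $W_{s+1}$. Hence
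\[
\dim_kW_s\ge(2n+1)^d-sCn^{d-2}.
\]
For $s=\lfloor n^2/C\rfloor$ we can therefore choose $G\in W_s\setminus\{0\}$.

Write $G^{(i)}=P_iP+Q_iQ$ with $P_i,Q_i\in A$, for $i<s$. Discard the ramification points and the poles of the $P_i$ and $Q_i$; these form a negligible set. At every remaining point of $Z$ the function $G$ vanishes to order at least $s$. If $G=\sum c_mu^m$, then
\[
|G|\le\Bigl(\sum_m|c_m|\Bigr)\prod_j\max\{|u_j|,|u_j|^{-1}\}^n.
\]
This bounds both the proximity function and the pole orders of $G$, and gives $\hh(G)\le2n\sum_j\hh(u_j)$. By \eqref{eq:zeros},
\[
\lfloor n^2/C\rfloor\,\nn(Z)\le2n\sum_j\hh(u_j).
\]
Letting $n\to\infty$ gives $\nn(Z)=0$.
\end{proof}

\section{Euler derivatives of an integral element}
\label{sec:euler}

Let $f\in\MM(\Sigma)$ be integral over $A$, and put $L=k(u,f)$. The field $L$ is stable under $d/dz$, since it is algebraic over the differential field $k(u)$. The $k$-linear derivations $u_j\,\partial/\partial u_j$ of $k(u)$ extend uniquely to commuting derivations $\theta_j$ of $L$. Thus $L$ is a module over the polynomial ring $k[\theta]=k[\theta_1,\ldots,\theta_d]$. Although the $\theta_j$ are defined formally, every element of $L$ is a meromorphic function on $\Sigma$. Set
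\[
\OO=\{g\in L:\text{the set of poles of $g$ is negligible}\}.
\]

\begin{proposition}[Few poles]\label{prop:poles}
The ring $\OO$ is stable under each $\theta_j$. In particular, $k[\theta]f\subset\OO$.
\end{proposition}

\begin{proof}
A pole of a root of a monic equation is a pole of one of its coefficients. Hence $\OO$ contains the integral closure $B$ of $A$ in $L$, and in particular $f\in\OO$. The ring $\OO$ is stable under $d/dz$, because a pole of $g'$ is a pole of $g$ or a ramification point of $\pi$.

Let $P\in A$ be irreducible. It is not a unit, so it has at least two terms. Let a subscript $P$ denote localization at the multiplicative set $A\setminus PA$. The ring $B_P$ is the integral closure in $L$ of the discrete valuation ring $A_P$. It is finite over $A_P$ and is a semilocal principal ideal domain. A ring between a principal ideal domain and its fraction field is a localization of that domain. So $\OO_P$ is the intersection of the discrete valuation rings $V$ which contain it and are localizations of $B_P$ at maximal ideals. An empty intersection means $L$.

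Fix such a $V$. It is also a localization of $\OO$, and so it is stable under $d/dz$. Write $P=\eta t^\kappa$, where $t$ is a uniformizer and $\eta$ a unit of $V$. Then
\[
P'=(\eta't+\kappa\eta t')\,t^{\kappa-1}\in t^{\kappa-1}V.
\]
By Corollary~\ref{cor:one}(ii), $P'$ is a unit of $A_P$. Hence $\kappa=1$. The residue characteristic is zero, so $V$ is unramified over $A_P$ and $\Omega_{V/A_P}=0$. Since $\theta_jA_P\subset A_P$, the map $V\to L/V$ induced by $\theta_j$ is an $A_P$-linear derivation. It therefore vanishes, which means that $\theta_jV\subset V$. It follows that $\theta_j\OO_P\subset\OO_P$.

Now let $g\in\OO$, and consider the ideal
\[
J=\{Q\in A:Q\,\theta_jg\in\OO\}.
\]
We have shown that $J\not\subset PA$ for every irreducible $P$. Choose a nonzero $Q_1\in J$. By prime avoidance there is a nonzero $Q_2\in J$ coprime to $Q_1$. A pole of $\theta_jg$ is a pole of $Q_1\theta_jg$, a pole of $Q_2\theta_jg$, or a common zero of $Q_1$ and $Q_2$. Proposition~\ref{prop:gcd} now gives $\theta_jg\in\OO$.
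\end{proof}

\begin{proposition}[Uniform height bound]\label{prop:height}
There is a constant $C_f<\infty$ such that $\hh(g)\le C_f$ for all $g\in k[\theta]f$.
\end{proposition}

\begin{proof}
Let $\Phi(u,Y)$ be the monic minimal polynomial of $f$ over $k(u)$. Its coefficients lie in $A$, since $A$ is integrally closed in $k(u)$. Let $s_1,\ldots,s_a$ be all the terms of these coefficients. Let $\Delta\in A\setminus\{0\}$ be the discriminant of $\Phi$, and let $t_1,\ldots,t_b$ be its terms. Define functions on $\Sigma$ by
\[
\Psi=\max\{1,|s_1|,\ldots,|s_a|\},\qquad
E=\max\{1,|t_1/\Delta|,\ldots,|t_b/\Delta|\}.
\]
We claim that for each $\alpha\in\NN^d$ there is a constant $C_\alpha$ such that
\begin{equation}\label{eq:cauchy}
|\theta^\alpha f|\le C_\alpha\,\Psi E^{|\alpha|}
\end{equation}
outside a locally finite subset of $\Sigma$.

Take a point $p$ at which the elements of $k$ occurring in $\Phi$ are finite, and at which $u_1,\ldots,u_d$ and $\Delta$ are finite and nonzero. In $\Phi$, replace those elements of $k$ by their values at $p$, and replace $u_j$ by $u_j(p)e^{\zeta_j}$. The result is a monic polynomial $\Phi_p(\zeta,Y)$ with coefficients entire in $\zeta\in\CC^d$. Its discriminant is obtained from $\Delta$ by the same substitution.

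There is $\varepsilon>0$, independent of $p$, such that on the polydisc $|\zeta_j|\le\varepsilon/E(p)$ one has
\[
|e^{\langle m,\zeta\rangle}-1|\le\frac1{2bE(p)}
\]
for every exponent $m$ occurring in the $s_i$ or the $t_i$. On this polydisc the discriminant of $\Phi_p$ differs from $\Delta(p)$ by at most $|\Delta(p)|/2$, so it has no zero. Hence the root $f(p)$ of $\Phi_p(0,Y)$ extends to a holomorphic root $f_p(\zeta)$ on the polydisc, and $|f_p|\le1+2a\Psi(p)$.

Implicit differentiation expresses $\theta^\alpha f$ as a quotient. Its denominator is a power of $\Phi_Y(u,f)$, which does not vanish at $p$. Its numerator is a polynomial over $\ZZ$ in $f$, the $u_j^{\pm1}$, and the elements of $k$ occurring in $\Phi$. The same formula computes the derivatives of $f_p$. Thus $(\theta^\alpha f)(p)=\partial_\zeta^\alpha f_p(0)$, and Cauchy's estimates give \eqref{eq:cauchy}.

Now let $g=\sum_{|\alpha|\le n}c_\alpha\theta^\alpha f$ with $c_\alpha\in k$. By \eqref{eq:cauchy},
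\begin{equation}\label{eq:pointwise}
|g|\le C\,\Psi E^n\max_\alpha|c_\alpha|
\end{equation}
outside a locally finite set, with $C$ depending on $g$. Corollary~\ref{cor:one}(i) gives
\[
\mm(g)\le\sum_i\mm(s_i).
\]
Comparing the two sides of \eqref{eq:pointwise} near an arbitrary point of $\Sigma$, and using the same corollary, we also get
\[
\ord^-g\le\sum_i\ord^-s_i+C'+\mu,
\]
where $C'$ is a constant and $\mu$ is negligible. The left side is supported on the set of poles of $g$, which is negligible by Proposition~\ref{prop:poles}. So the constant $C'$ contributes nothing, and
\[
\nn(\ord^-g)\le\sum_i\nn(\ord^-s_i).
\]
Adding the two estimates proves the proposition with $C_f=\sum_i\hh(s_i)$.
\end{proof}

\section{Finiteness of the Euler module}
\label{sec:finiteness}

The notation of Section~\ref{sec:euler} is kept. A monomial change of variables replaces the $\theta_j$ by integral linear combinations and leaves $k[\theta]$ unchanged. The first proposition is purely algebraic. The idea of studying a module over the Euler operators through the integer translates of its support comes from the algebraic Mellin transform; see Loeser--Sabbah \cite{LoeserSabbah}.

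\begin{proposition}[A free submodule]\label{prop:free}
Suppose that $k[\theta]f$ has infinite dimension over $k$. After a monomial change of variables, there are $1\le\ell\le d$ and $g\in k[\theta]f$ such that the elements
\[
\theta_1^{\alpha_1}\cdots\theta_\ell^{\alpha_\ell}g,\qquad\alpha\in\NN^\ell,
\]
are linearly independent over $k$ and span a finite-dimensional space over $k(u_1,\ldots,u_\ell)$.
\end{proposition}

\begin{proof}
The cyclic module $k[\theta]f$ has support of positive dimension. Hence it has an associated prime $\pp$ with $\ell=\dim k[\theta]/\pp\ge1$. Choose $g\in k[\theta]f$ with annihilator $\pp$. For $a\in\ZZ^d$ and $F\in k[\theta]$,
\begin{equation}\label{eq:shift}
F(\theta)(u^ag)=u^aF(\theta+a)g.
\end{equation}
So the annihilator $\pp_a$ of $u^ag$ is a translate of $\pp$. Let
\[
\Lambda=\{a\in\ZZ^d:\pp_a=\pp\}.
\]

If $a\in\Lambda$ and $F\in\pp$, then $F(\theta+ta)\in\pp$ for all $t\in\ZZ$. Hence every coefficient of this polynomial in $t$ belongs to $\pp$. It follows that $\Lambda$ is saturated, and we may change variables so that $\Lambda=\ZZ^\rho\times\{0\}$. It also follows that $\pp$ is stable under $\partial/\partial\theta_j$ for $j\le\rho$. By Taylor's formula, $\pp$ is generated by $\mathfrak q=\pp\cap k[\theta_{\rho+1},\ldots,\theta_d]$. Thus
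\begin{equation}\label{eq:quotient}
k[\theta]/\pp=\bigl(k[\theta_{\rho+1},\ldots,\theta_d]/\mathfrak q\bigr)[\theta_1,\ldots,\theta_\rho],
\end{equation}
and $\rho\le\ell$.

For $a\in\{0\}\times\ZZ^{d-\rho}$ the primes $\pp_a$ are distinct and have the same dimension, so none contains another. The sum of the corresponding modules $k[\theta](u^ag)$ is therefore direct. Indeed, given a finite relation $\sum y_a=0$ and an index $b$, choose $F\notin\pp_b$ lying in all the other primes involved. Then $Fy_b=0$, and so $y_b=0$.

Consider the elements $\theta^\alpha(u^ag)$ with $\alpha\in\NN^d$, $|\alpha|\le n$ and $a\in\{0\}\times\{0,\ldots,n\}^{d-\rho}$. Some $\ell$ of the $\theta_j$ are algebraically independent modulo $\pp$, and hence modulo every $\pp_a$. By directness, the $k$-span of these elements has dimension at least
\[
(n+1)^{d-\rho}\binom{n+\ell}{\ell}.
\]
By \eqref{eq:shift} and Lemma~\ref{lem:denominators}, applied to $L$ and all $d$ variables, this dimension is $O(n^d)$. Therefore $\rho=\ell$.

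Now \eqref{eq:quotient} shows that $\mathfrak q$ is maximal and that $\pp\cap k[\theta_1,\ldots,\theta_\ell]=0$. In particular, $k[\theta_{\ell+1},\ldots,\theta_d]g$ is finite-dimensional over $k$. By Lemma~\ref{lem:eigen}(i), it contains a nonzero common eigenvector of $\theta_{\ell+1},\ldots,\theta_d$. Replace $g$ by this vector. Its annihilator is still $\pp$, which gives the linear independence.

All the elements in the statement lie in the common eigenspace containing $g$. That eigenspace is $gL_0$, where $L_0$ is the common kernel of $\theta_{\ell+1},\ldots,\theta_d$. By Lemma~\ref{lem:eigen}(ii), $L_0$ is finite over $k(u_1,\ldots,u_\ell)$.
\end{proof}

\begin{theorem}[Decomposition on one scale]\label{thm:local}
Let $u_1,\ldots,u_d$ be independent units, and let $f\in\MM(\Sigma)$ be integral over $k[u_1^{\pm1},\ldots,u_d^{\pm1}]$. Then there are an integer $q\ge1$ and a finite decomposition $f=\sum_if_i$ in $\MM(\Sigma)$ such that
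\[
f_i^{\,q}\in k\,u^{m_i},\qquad m_i\in\ZZ^d.
\]
\end{theorem}

\begin{proof}
We first show that $k[\theta]f$ is finite-dimensional. Suppose not, and take $\ell$ and $g$ from Proposition~\ref{prop:free}. Let $V$ be the span over $k(u_1,\ldots,u_\ell)$ of the $\theta^\alpha g$ with $\alpha\in\NN^\ell$. It is stable under $\theta_1,\ldots,\theta_\ell$. Choose a basis $y_1=g,y_2,\ldots,y_t$ of $V$ among these elements. By Proposition~\ref{prop:poles}, each $y_i$ lies in $\OO$.

Let $W_n$ be the $k$-span of the $\theta^\alpha g$ with $\alpha\in\NN^\ell$ and $|\alpha|\le n$. It has dimension $\binom{n+\ell}{\ell}$. Lemma~\ref{lem:denominators} gives a nonzero polynomial $D$ and a constant $C$, both independent of $n$, such that every $G\in W_n$ is uniquely of the form
\[
G=D^{-n}\sum_{i=1}^tQ_iy_i,\qquad Q_i\in k[u_1,\ldots,u_\ell],\quad\deg Q_i\le Cn.
\]
Choose $c\in\CC^*$ such that $u_1-c$ does not divide $D$, and let $Z\subset\Sigma$ be the zero set of $u_1-c$. By Corollary~\ref{cor:one}(ii), $\nn(Z)>0$.

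Fix $s\ge1$. Divisibility of all the $Q_i$ by $(u_1-c)^s$ imposes at most $ts(Cn+1)^{\ell-1}$ linear conditions on $G$. For large $n$ this is less than $\dim_kW_n$. So there is a nonzero element
\[
G=(u_1-c)^sD^{-n}\sum_{i=1}^t\widetilde Q_iy_i\in k[\theta]f,\qquad\widetilde Q_i\in A.
\]
The poles of the $\widetilde Q_i$ and the $y_i$ form a negligible set. By Proposition~\ref{prop:gcd}, so do the zeros of $D$ in $Z$. At every other point of $Z$ the function $G$ vanishes to order at least $s$. By \eqref{eq:zeros} and Proposition~\ref{prop:height},
\[
s\,\nn(Z)\le\hh(G)\le C_f.
\]
Neither $Z$ nor $C_f$ depends on $s$, so this fails for large $s$. Hence $k[\theta]f$ is finite-dimensional.

Applying Lemma~\ref{lem:eigen}(i) to $\theta_1,\ldots,\theta_d$ in turn, we write $f$ as a finite sum of common eigenvectors $f_i$ with rational eigenvalues. Let $q$ be a common denominator, and let $m_i/q$ be the vector of eigenvalues of $f_i$. Every $\theta_j$ annihilates $f_i^{\,q}u^{-m_i}$. By Lemma~\ref{lem:eigen}(ii), this function is algebraic over $k$. Since $k$ is algebraically closed in $\MM(\Sigma)$, it belongs to $k$.
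\end{proof}

\section{Proof of the integral closure theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An equation for $f$ involves only finitely many functions. So we may assume that $R$ is finitely generated and that $\Gamma$ is generated by $u_1,\ldots,u_d$. We use induction on $d$. If all the $u_j$ lie in $\FF_\lambda$, as happens when $d=0$, then $f\in\FF_\lambda$ by Lemma~\ref{lem:closure}, and $f=f\cdot1$ is the required decomposition.

Otherwise put
\[
H(r)=1+\sum_{j=1}^dT(r,u_j).
\]
The sets $\{r:H(r)>C\lambda(r)\}$ have infinite measure and decrease as $C$ increases. Choose an ultrafilter $\omega$ containing these sets and the complements of all sets of finite measure. Then
\[
\lim_\omega\lambda(r)/H(r)=0.
\]
We also have $\lim_\omega(\log r)/H(r)=0$. Indeed, if some nonempty set is sparse, then $\log r\preceq\lambda$. If none is, then the $u_j$ are zero-free entire functions, not all constant, and $H$ grows at least linearly by \ref{E:exp}.

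Let $\Sigma$ be the surface of the field generated over $\MM$ by $R$, $\Gamma$ and $f$. Its branch set is sparse, and every subset of $\Sigma$ lying over a sparse set is negligible. Thus $(\omega,H)$ is a scale on $\Sigma$, and its field $k$ of small functions contains $R$. The lattice $\{m\in\ZZ^d:u^m\in k\}$ is saturated. It is proper, because $\sum_j\hh(u_j)=1$. After a change of generators we may assume that, for some $\ell\ge1$, the functions $u_1,\ldots,u_\ell$ are independent units and $u_{\ell+1},\ldots,u_d\in k$. Let $\Gamma_0$ be the group generated by $u_{\ell+1},\ldots,u_d$.

Since $R[\Gamma_0]\subset k$, Theorem~\ref{thm:local} applies to $f$ and $u_1,\ldots,u_\ell$. Let $q$ be the integer it provides, and choose $q$-th roots $x_j$ of $u_j$ for $j\le\ell$. These are $\lambda$-units. Adjoining them gives a surface $\Sigma'$ with sparse branch set. On $\Sigma'$ the pair $(\omega,H)$ is again a scale, with a field of small functions $k'$ satisfying $k\subset k'\subset\MM_\lambda$. The $x_j$ are independent units on $\Sigma'$, so they are algebraically independent over $k'$. The summands in Theorem~\ref{thm:local} satisfy $f_ix^{-m_i}\in k'$. Hence
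\[
f=\sum_mb_mx^m,\qquad b_m\in k'.
\]

This Laurent polynomial is integral over $R[\Gamma_0][x_1^{\pm1},\ldots,x_\ell^{\pm1}]$. By \ref{E:integral}, each $b_m$ is integral over $R[\Gamma_0]$. The group $\Gamma_0$ has $d-\ell<d$ generators, so the induction hypothesis decomposes each $b_m$. Multiplying by $x^m$ and adding gives the required decomposition of $f$.

Suppose finally that $f$, $R$ and $\Gamma$ are meromorphic. Take a finite Galois extension of $\MM$ containing all the $c_i$ and $v_i$, and average the decomposition over its Galois group. Each conjugate of $v_i$ is $v_i$ times a root of unity. Each conjugate of $c_i$ lies in $\FF_\lambda$ and is integral over $R[\Gamma\cap\FF_\lambda]$. The average of $c_iv_i$ is therefore a term of the same form, and it belongs to $\MM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hayman}]
Take $\lambda\equiv1$. Only the empty set is sparse, so $\MM_\lambda=\MM$ and $\FF_\lambda=\CC$. Let $\Gamma$ be generated by the $e^{g_j}$. Let $S\in\CC[\Gamma]$ be a nonzero common denominator of the $\varphi_i$, with $S=1$ if they are Laurent polynomials. Then $Sf$ is integral over $\CC[\Gamma]$. By Theorem~\ref{thm:main}, it is a $\CC$-linear combination of roots of elements of $\Gamma$. It remains to bound the order of these roots.

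Choose $u_1,\ldots,u_d\in\Gamma$ giving a basis of the torsion-free group $\Gamma/(\Gamma\cap\CC^*)$. Then $Sf$ is a Laurent polynomial in roots $x_j=u_j^{1/b}$, for some $b\ge1$. By \ref{E:exp}, the $x_j$ are algebraically independent over $\CC$. So $\CC(x)/\CC(u)$ is a Galois extension, whose group multiplies the $x_j$ by arbitrary $b$-th roots of unity. The stabilizer of $Sf$ has index
\[
q=[\CC(u,f):\CC(u)]\le n,
\]
and it fixes every monomial occurring in $Sf$. The character by which the Galois group acts on such a monomial therefore has order dividing $q$. Hence the $q$-th power of the monomial lies in $\Gamma$. This makes it a constant multiple of a Laurent monomial in the $e^{g_j/q}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
For (i), apply Theorem~\ref{thm:main} with $R=\CC$ and with $\Gamma$ the group of meromorphic $\lambda$-units. The terms $c_iv_i$ can be chosen meromorphic, and the nonzero ones are $\lambda$-units by Lemma~\ref{lem:closure}. The statement on fractions follows by clearing denominators.

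For (ii), take $\lambda(r)=1+\log r$ and $R=\CC[z]$, and let $\Gamma$ be generated by the exponentials in the equation. By \ref{E:exp}, $\Gamma\cap\FF_\lambda\subset\CC^*$. Each $v_i$ is a constant times the exponential of a rational linear combination of the given exponents. The $c_i$ can be chosen meromorphic, and they are integral over $\CC[z]$. Hence they are polynomials.

For (iii), let $f$ be algebraic over $\KK$ with branch set $Z$, and suppose that the lower limit is zero. Put $\lambda(r)=1+N(r,Z)$, so that $f\in\MM_\lambda$. Let $\Gamma$ be the group of all zero-free entire functions. If $\Gamma\cap\FF_\lambda$ contained a nonconstant function, then \ref{E:exp} would give $r\le C\lambda(r)$ outside a set of finite measure. For large $r$ the interval $[r/2,r]$ is not contained in that set, so monotonicity would give $r\le2C\lambda(r)$. This contradicts the assumption, and so $\Gamma\cap\FF_\lambda=\CC^*$. Choose a nonzero $S\in\EE$ such that $Sf$ is integral over $\EE=\CC[\Gamma]$. Theorem~\ref{thm:main} with $R=\CC$ gives $Sf\in\EE$. Thus $f\in\KK$.
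\end{proof}

\appendix
\section{Lemmas on Euler derivations}
\label{app:algebra}

Here $k$ is any field of characteristic zero, $u_1,\ldots,u_d$ are indeterminates, $L$ is a finite extension of $k(u)$, and $\theta_j$ is the extension of $u_j\,\partial/\partial u_j$ to $L$.

\begin{lemma}[Denominators and degrees]\label{lem:denominators}
Let $V\subset L$ be a vector space over $k(u_1,\ldots,u_\ell)$ with basis $y_1,\ldots,y_t$, stable under $\theta_1,\ldots,\theta_\ell$. There are a nonzero $D\in k[u_1,\ldots,u_\ell]$ and a constant $C$ such that, for all $n\ge0$ and all $\alpha\in\NN^\ell$ with $|\alpha|\le n$,
\[
\theta^\alpha y_1=D^{-n}\sum_{i=1}^tQ_iy_i,\qquad Q_i\in k[u_1,\ldots,u_\ell],\quad\deg Q_i\le Cn.
\]
\end{lemma}

\begin{proof}
Choose $D$ so that every $D\theta_jy_i$ with $j\le\ell$ has polynomial coordinates in the given basis. Let $C$ bound the degrees of these coordinates and of $D$. The identity
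\[
\theta_j(D^{-n}Qy_i)=D^{-n-1}\bigl((D\,\theta_jQ-nQ\,\theta_jD)\,y_i+QD\,\theta_jy_i\bigr)
\]
proves the case $|\alpha|=n$ by induction. For $|\alpha|<n$, multiply numerator and denominator by $D^{n-|\alpha|}$.
\end{proof}

\begin{lemma}[Eigenvectors and constants]\label{lem:eigen}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y\in L$ and $k[\theta_j]y$ is finite-dimensional over $k$, then $y$ is a finite sum of eigenvectors of $\theta_j$ which lie in $\QQ[\theta_j]y$ and have rational eigenvalues.
\item For $0\le\ell\le d$, the common kernel of $\theta_{\ell+1},\ldots,\theta_d$ is a finite extension of $k(u_1,\ldots,u_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $K$ be an algebraic closure of $k(u_i:i\ne j)$. By Puiseux's theorem, $L$ embeds over $k(u)$ in $K((u_j^{1/b}))$ for some $b$. The termwise derivation $u_j\,\partial/\partial u_j$ agrees with $\theta_j$ on $k(u)$, and hence on $L$. Write $y=\sum_\beta y_\beta u_j^\beta$, and choose a nonzero polynomial $F$ over $k$ with $F(\theta_j)y=0$. Then $F(\beta)y_\beta=0$ for all $\beta$, so the series is finite. Lagrange interpolation at its exponents expresses each term as an element of $\QQ[\theta_j]y$.

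For (ii), let $y$ lie in the common kernel, and apply $\theta_j$, with $j>\ell$, to its monic minimal equation over $k(u)$. The result is an equation of lower degree, so $\theta_j$ annihilates every coefficient. The coefficients therefore lie in $k(u_1,\ldots,u_\ell)$. Thus every element of the kernel has degree at most $[L:k(u)]$ over this field, and the primitive element theorem gives finiteness.
\end{proof}

\section{External results}
\label{app:external}

Besides textbook commutative algebra, the proofs rely on the following classical facts.

\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E:covers} \textbf{Finite extensions and covers.}
Every extension of $\MM$ of finite degree $\nu$ is the field of meromorphic functions on a connected Riemann surface with a proper holomorphic map of degree $\nu$ onto $\CC$. See \cite[\S~8]{Forster}.

\item\label{E:ldl} \textbf{Lemma on the logarithmic derivative.}
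For a nonzero meromorphic function $a$ on such a surface and every $\varepsilon>0$,
\[
m(r,a'/a)\le\varepsilon T(r,a)+O(\log r)
\]
outside a set of finite measure. This goes back to Valiron \cite{Valiron}; see also \cite[\S~5]{CDY}.

\item\label{E:exp} \textbf{Zero-free entire functions.}
If $g$ is entire and nonconstant, then $\liminf_{r\to\infty}T(r,e^g)/r>0$, by the Borel--Carath\'eodory inequality. Zero-free entire functions with pairwise nonconstant ratios are linearly independent over $\CC$, by Borel's theorem \cite{Borel}. The latter fact is needed only for the bound $q\le n$.

\item\label{E:integral} \textbf{Integral polynomials.}
Let $R_0\subset R_1$ be commutative rings. If a polynomial in $R_1[X_1,\ldots,X_\ell]$ is integral over $R_0[X_1,\ldots,X_\ell]$, then its coefficients are integral over $R_0$ \cite[Ch.~V, \S~1.3]{Bourbaki}. Multiplication by a monomial of high degree extends this to Laurent polynomials.
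\end{enumerate}

\end{document}
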